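\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\TD}{\textit{TD}}
\newcommand{\prv}{\mathrm{prev}}
\newcommand{\nxt}{\mathrm{next}}

\title{Triangulating a Simple Polygon in\\ Optimal Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parallel complexity of triangulating a simple polygon with $n$ vertices and of computing its trapezoidal decomposition. Goodrich (1992) achieved $O(\log n)$ time and $O(n)$ work on a CRCW PRAM. For the special case of monotone polygons, Berkman, Schieber, and Vishkin (1993) achieved $O(\log\log n)$ time and showed that no work-optimal algorithm is faster. We give a deterministic algorithm that takes $O(\log\log n)$ time and $O(n)$ work on a common CRCW PRAM for \emph{every} simple polygon.

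We also obtain $O(\log n)$ time and $O(n)$ work on an EREW PRAM, which is optimal for both the EREW and the CREW model.

The main tool is a sublinear-work structure for vertical ray shooting in a polygonal chain that can be built and queried in constant time from the structures of shorter subchains. It does not use planar separators.
\end{abstract}

\section{Introduction}

Most efficient algorithms on simple polygons start from a triangulation. Sequentially, one can be found in linear time by Chazelle's algorithm~\cite{Cha91}, by the randomized algorithm of Amato, Goodrich, and Ramos~\cite{AGR01}, or by Dallant and Iacono's recent simplification of Chazelle's algorithm~\cite{DI26}.

This paper concerns the parallel version of the problem. The $n$ vertices are given in an array in boundary order, and we want to minimize the time while keeping the total \emph{work} linear.

Aggarwal et al.~\cite{ACGOY88} gave an algorithm with polylogarithmic time. Goodrich~\cite{Goo89} and Yap~\cite{Yap88}, using the trapezoidal decomposition algorithm of Atallah, Cole, and Goodrich~\cite{ACG89}, obtained $O(\log n)$ time and $O(n\log n)$ work on a CREW PRAM. Clarkson, Cole, and Tarjan~\cite{CCT92} reduced the work by randomization, with $O(\log n\log\log n\log^*n)$ expected time. In 1992, Goodrich~\cite{Goo95} achieved $O(\log n)$ time and $O(n)$ work deterministically on a CRCW PRAM. To our knowledge these are still the best bounds, and they leave two questions:

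\begin{enumerate}
\item Is sublogarithmic time possible with linear work on a CRCW PRAM? The known lower bound for work-optimal algorithms, with unrestricted coordinates, is $\Omega(\log\log n)$. It is due to Berkman, Schieber, and Vishkin~\cite{BSV93}, who matched it for monotone polygons.

\item Is logarithmic time possible with linear work when concurrent writes are not allowed? Here $\Omega(\log n)$ time is necessary with any number of processors.\footnote{Let $\Delta$ be the first triangle output on some fixed convex polygon, and let $o$ be interior to $\Delta$. Assign a bit to each of the other $n-3$ vertices, and if the bit is 1, slide the vertex toward $o$ until it is interior to $\Delta$. The polygon stays star-shaped, and the first output triangle is $\Delta$ exactly when all bits are 0. Computing an OR takes $\Omega(\log n)$ time on a CREW PRAM~\cite{CDR86}.}
\end{enumerate}

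\paragraph{Main result.}
We answer both questions affirmatively. Our main algorithm triangulates a simple polygon deterministically in $O(\log\log n)$ time and $O(n)$ work on a common CRCW PRAM. The constants are large, and we have not tried to reduce them.

\paragraph{Previous approaches.}
The linear-time algorithms compute the trapezoidal decomposition in two phases. A bottom-up phase preprocesses subchains so that a ray can be shot at a subchain in sublinear time. A top-down phase uses such rays to cut the polygon into smaller and smaller pieces. In the deterministic algorithms~\cite{Cha91,Goo95,DI26}, ray shooting rests on planar separators.

The version closest to ours is that of Dallant and Iacono~\cite{DI26}. They store a constant-size decomposition and a separator for every dyadic subchain. A ray shooting query makes one batch of recursive calls for the separator, and then a second batch for one of the remaining components. A balanced chord is found by a search guided by the stored decompositions. This algorithm is sequential: it has logarithmically many levels, and it inserts one chord at a time. To get $O(\log\log n)$ levels, a subchain of size $\lambda$ needs about $\lambda^\eps$ children. One would then need separators of planar graphs of that size in constant time, and we know of no way to find them.

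\paragraph{Our approach.}
We keep this framework, including the localization argument of~\cite[Lemma~15]{DI26}, which we reprove in the form that we need. Three new ingredients give the parallel bounds.

First, we replace the separator by a \emph{net}~\cite{HW87}: a small set of children such that a vertical segment that avoids the net meets few children. Random samples of subchains play this role in~\cite{AGR01}. Chan~\cite{Chan26} builds deterministic nets for vertical segments from the decompositions of subsets of the input, but extracts them with separators. We show that it suffices to examine the children \emph{three at a time}. The triples determine polynomially many tournaments on the children, and any set that hits certain neighborhoods in these tournaments is a net. Such a set can be found by exhaustive search in constant time.

Second, we cut a region into many pieces at once. For every triple of marked boundary points, we independently find a vertical cut that is central for the triple. Taken together, these cuts leave only pieces with at most two vertical sides.

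Third, the usual conversion from trapezoids to triangles collects monotone subpolygons by list ranking, which is too slow here. We triangulate all of them where they lie, by two nearest-smaller-value computations.

Section~\ref{sec:tools} presents the first two ingredients, and Section~\ref{sec:main} completes the algorithm.

\paragraph{When concurrent access is not allowed.}
Each stage of the algorithm consists of independent constant-time tasks, and the logarithms of the task sizes form a geometric progression. Simulating the tasks separately therefore gives $O(\log n)$ time and $O(n)$ work on an EREW PRAM (Section~\ref{sec:erew}). In particular, exclusive-write algorithms that assume a triangulated polygon, such as Hershberger's~\cite{Her95}, can obtain the triangulation optimally within their own model.

\section{Preliminaries}

\paragraph{Model.}
Processors perform arithmetic on $O(\log n)$-bit integers, including division and shifts, and arithmetic and comparisons on coordinates, at unit cost. Until Section~\ref{sec:erew} we use the common CRCW PRAM, in which simultaneous writers must write the same value. The minimum of $N$ items can be found in $O(1)$ time with $N^2$ processors, or in $O(\log\log N)$ time with $O(N)$ work~\cite{JaJa92}. With $N^{O(1)}$ processors we can thus also delete duplicates, or link every item to its successor in sorted order, in $O(1)$ time. We refer to these constant-time routines as \emph{brute force}. Arrays may have empty entries.

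\paragraph{Trapezoidal decomposition.}
The polygon $P$ has vertices $v_0,\ldots,v_{n-1}$ and edges $e_j=v_jv_{j+1}$, where $v_n=v_0$. After a symbolic shear, the vertices have distinct $x$-coordinates. We enclose $P$ in a large triangle, the \emph{frame}, whose vertices have distinct $x$-coordinates outside the $x$-range of $P$.

Given a set $E$ of edges of $P$, the two \emph{extensions} of a vertex of $E$ are the open vertical segments that go up and down from it until they meet $E$ or the frame. When $E$ contains all edges, the extensions inside $P$ divide $P$ into trapezoids, some of which are triangles. They form the \emph{trapezoidal decomposition} $\TD(P)$. A trapezoid is specified by its top and bottom edges and its left and right vertices.

A point is \emph{generic} if no vertex of $P$ or of the frame has the same $x$-coordinate. All rays that we shoot lie on lines $x=x(v)\pm\delta$, where $v$ is a vertex and $\delta>0$ is a symbolic infinitesimal. A ray does not contain its origin.

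\paragraph{Blocks.}
A \emph{block} of size $\lambda=2^j<n$ is a subchain $e_{a\lambda},\ldots,e_{(a+1)\lambda-1}$, where $a\ge0$ is an integer and $(a+1)\lambda\le n$. We will choose a small rational constant $\eps>0$, and after it a large constant $m_0$ that is a power of two. A block is \emph{large} if $\lambda>m_0$. A large block consists of $b=2^{\lceil\eps j\rceil}$ blocks of size $\lambda/b\le\lambda^{1-\eps}$, its \emph{children}. The choice of $m_0$ makes $b$ exceed any absolute constant that we need.

Starting from a block of size at most $m$ and passing to children $O(\eps^{-1}\log\eps^{-1})=O(1)$ times, we reach blocks of size at most $\max\{m^\eps,m_0\}$. Constants in exponents are always absolute. Constant factors in time and processor bounds may depend on $\eps$ and $m_0$.

\paragraph{Domains.}
Remove from the interior of the frame a set $E$ of edges and some of its extensions. A simply connected component $\Omega$ of what remains is a \emph{domain}. We view its boundary $\partial\Omega$ as a closed walk, so the two \emph{sides} of an edge count as different places. A \emph{corner} is a position of the walk that is at a vertex or at an end of a vertical step.

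An \emph{arc} is an interval of the walk between two corners that follows one extension, one edge of the frame, or one side of a subchain of $P$ without passing through $v_0$. Its \emph{length} is the number of whole edges of $P$ in it. An arc has a constant-size description. By index arithmetic, an arc of length at most $m$ (we take $m\ge2$) splits into sides of $O(\log m)$ blocks and at most two \emph{leftover segments}.

A \emph{$(k,m)$-domain} is a domain whose boundary is given in order as at most $k$ arcs of length at most $m$. The endpoints of these arcs are its \emph{marks}. Two positions on its boundary can be compared in constant time.

For a set $F$ of edges that forms disjoint paths, define $\Omega(F)$ by removing $F$ and the upward extension of one topmost vertex of each path. Each such extension ends on the frame or on a path that reaches higher. So the extensions connect all paths to the frame without creating a cycle, and $\Omega(F)$ is a single domain whose boundary contains both sides of every edge of $F$.

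\paragraph{Chords and slivers.}
The \emph{chord} of a generic point $u\in\partial\Omega$ is the vertical segment that enters $\Omega$ at $u$ and ends at the next boundary point. Chords do not cross, so a finite set of them divides $\Omega$ into \emph{faces} whose adjacency graph is a tree. A face \emph{touches} a part of $\partial\Omega$ if its boundary contains a generic point of that part.

The \emph{sliver} of a corner $z$ is the component of $\Omega\cap\{|x-x(z)|<\delta\}$ incident to $z$. This strip contains only one vertex $v$, and the sliver lies between the edges directly above and below $v$. Hence a sliver has $O(1)$ corners and is bounded by $O(1)$ chords. The \emph{wall} of $z$ is the part of the line $x=x(z)$ inside the sliver. It consists of zero, one, or two extensions of $v$.

\section{Shooting rays and cutting domains in constant time}\label{sec:tools}

Every large block $B$ will receive a \emph{table}. Let $b$ be its number of children and let $s=\lceil b^{7/8}\rceil$. The table has size $b^{O(1)}$ and contains a topmost vertex of $B$ and two further parts.

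The first part consists of an array $S$ of $33s$ entries; a partition of the sides of the children and the inner side of the frame into $O(b^3)$ intervals with non-generic endpoints; and an array $L_I$ of $s$ entries for every interval $I$ on the frame or on a child in $S$. Each entry is a child or is empty. We require:
\begin{quote}
($\ast$)\ \ Suppose that a generic vertical ray in the frame first meets the union of $S$ and the frame at a point $u$, and let $I$ be the interval containing $u$ on the side that is hit. Then every child that the ray meets before $u$ is in $L_I$.
\end{quote}
The second part is a set $Z_B$ of $O(b^3)$ generic points on the sides of $B$. We require:
\begin{quote}
($\dag$)\ \ Suppose that a side $A$ of $B$ is an interval of the boundary of a domain $\Omega$. Draw the chords in $\Omega$ of all points of $Z_B\cap A$. Then every face touches only $O(1)$ children along $A$.
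\end{quote}

We first show how to use the tables, and then how to build them.

\begin{lemma}\label{lem:shoot}
Let $B$ be a block of size at most $m$, and suppose that all large blocks contained in $B$, including $B$ itself, have tables. Then we can find the first point of $B$ on a generic vertical ray in $O(1)$ time with $O(m^{0.9+O(\eps)})$ processors.
\end{lemma}
\begin{proof}
Keep $m$ fixed during the following recursion. If the current block has size at most $\max\{m^\eps,m_0\}$, use brute force. Otherwise, recurse in parallel on the children in $S$, and determine the point $u$ and the interval $I$ of ($\ast$) by brute force. Then recurse in parallel on the children in $L_I$. By ($\ast$), the nearest point returned by the two batches is the answer, and if no point is returned, the ray misses the block.

The recursion has constant depth, so the time is constant. A block with $b$ children makes at most $34s\le b^{0.9}$ calls, on blocks that are $b$ times smaller. Hence there are at most $m^{0.9}$ calls at each depth. Each uses $O(m^{O(\eps)})$ processors for itself. The array sizes depend only on the block size, so processors can be assigned in advance.
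\end{proof}

\begin{lemma}\label{lem:cut}
Let $\Omega$ be a $(k,m)$-domain such that all large blocks contained in its arcs have tables. In $O(1)$ time with $O(k^{O(1)}m^{0.9+O(\eps)})$ processors, we can compute
\begin{enumerate}
\item[(i)] a set $X$ of $O(k^3)$ chords, each face of which touches $O(1)$ arcs; and
\item[(ii)] a partition of $\Omega$ along extensions into $O(k^3)$ domains, called \emph{cells}. Each cell is bounded by at most two vertical segments and at most two non-vertical intervals of $\partial\Omega$, and each of these intervals lies within one arc.
\end{enumerate}
The constants in (i) and (ii) are absolute.
\end{lemma}
\begin{proof}
Split the arcs into $O(k\log m)$ block sides and leftover segments. To compute a chord, shoot at all of them by Lemma~\ref{lem:shoot} and take the nearest hit on a side that faces the origin. To compute the sliver of a corner, walk around it, which takes $O(1)$ chord computations.

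Fix three marks. The \emph{major side} of a chord is the side that contains at least two of them. Call a corner a \emph{center} of the triple if its sliver is on the major side of each of its bounding chords. A center is on the major side of \emph{every} chord, because any chord either lies beyond a bounding chord of the sliver or separates the corners just as one of those chords does.

Every triple has a center. To see this, draw the bounding chords of all slivers, and direct each edge of the resulting tree toward the major side. The tree has a sink. A face that is not a sliver contains no corner, so it is a trapezoid bounded by two chords. Two of the three marks lie beyond the same chord, so this face is not a sink. Thus the sink is a sliver.

The algorithm carries out Steps 1--2 for all triples of marks in parallel.

\begin{enumerate}
\item Start with the list of the $O(k\log m)$ block sides. In one round, process in parallel every listed side $A$ whose block $B$ has size greater than $\max\{m^\eps,m_0\}$. Compute the chords of the points of $Z_B\cap A$. Replace $A$ by those child sides within $A$ that contain a generic point strictly on the major side of all these chords.

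The endpoints of the chords and of the children divide $A$ into $O(b^3)$ intervals, so brute force finds these children. The points in question all belong to one face, so by ($\dag$) there are $O(1)$ such children. If $A$ contains a center, then so does a retained child side, since the points near the center qualify.

After $O(1)$ rounds, the list holds $O(k\log m)$ block sides of size $O(m^\eps)$.

\item Every center is now a mark, an endpoint of a leftover segment, or a vertex on a listed side. Compute the slivers of all these corners, test which are centers, and select one.

\item Let $V$ consist of the marks and the selected centers. Let $X$ be the set of bounding chords of their slivers. Delete duplicates, link consecutive chord endpoints along $\partial\Omega$ by brute force, and trace the faces of $X$. Output the cells obtained by cutting along the walls of $V$.
\end{enumerate}

Consider a face $\Phi$ of $X$ that is not the sliver of a corner in $V$. We claim that $\Phi$ has at most two bounding chords. Directly beyond each bounding chord lies the sliver of some $z\in V$. If $z$ is not itself a mark, then it is a center, and its side of the chord contains two marks. So there is a mark beyond every bounding chord of $\Phi$.

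Suppose that there are three such chords, and pick a mark beyond each. For any chord of $X$, the side away from $\Phi$ contains at most one of these three marks. So $\Phi$ is on the major side of every chord of $X$. The center selected for this triple is also on the major side of every chord, and so it lies on $\Phi$. But it lies on its own sliver, which is a different face. This proves the claim.

Since $\Phi$ contains no mark, it meets $\partial\Omega$ in at most two intervals, each within one non-vertical arc. Slivers have constant complexity, so (i) follows, and every face is traced in constant time. Cutting along the walls divides each sliver into thin trapezoids, one per bounding chord. Each cell is therefore a face $\Phi$ together with its at most two adjacent thin trapezoids, which gives (ii).

Altogether we compute $O(k^{O(1)}m^{O(\eps)})$ chords in $O(1)$ batches. Everything else is brute force on $O(k^{O(1)}m^{O(\eps)})$ items.
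\end{proof}

\begin{lemma}\label{lem:build}
Let $B$ be a large block of size $\lambda$, and suppose that all large blocks contained in its children have tables. Then we can build the table of $B$ in $O(1)$ time with $O(\lambda^{0.9+O(\eps)})$ processors.
\end{lemma}
\begin{proof}
Step 1 establishes ($\dag$). Steps 2--3 define the tournaments, and Steps 4--5 use them to establish ($\ast$).

\begin{enumerate}
\item[0.] Look up a topmost vertex of each child, or find one by brute force if the child is not large. The highest of these is a topmost vertex of $B$.

\item Describe $\Omega(B)$ as an $(O(b),\lambda/b)$-domain by breaking its boundary at the endpoints of the children, at the ends of its vertical steps, and at the vertices of the frame. Apply Lemma~\ref{lem:cut}(i). Let $Z_B$ be the set of endpoints on $B$ of the resulting chords $X$.

To verify ($\dag$), let $A$ and $\Omega$ be as stated there. The walk $\partial\Omega(B)$ interrupts $A$ at most once, at the topmost vertex. So $A$ consists of at most two parts that are intervals of $\partial\Omega(B)$. Take generic points $y,y'$ in the same part, not endpoints of any of the chords considered, that belong to the same face in $\Omega$. Let $J\subseteq A$ be the interval between them.

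Suppose that a chord of $X$ has an endpoint $u\in J$. The chord of $u$ in $\Omega$ has been drawn and does not separate $y$ from $y'$, so it ends in $J$. Its interior avoids $B$, so it is also the chord of $u$ in $\Omega(B)$. Thus every chord of $X$ has zero or two endpoints in $J$, and $y,y'$ belong to the same face of $X$. That face touches $O(1)$ children, which proves ($\dag$).

\item Let $a$ be a child or the frame, and let $c,d$ be two distinct children other than $a$. Let $F$ be the union of the children among $a,c,d$. Describe $\Omega(F)$ as an $(O(1),\lambda/b)$-domain, breaking its boundary as in Step~1. To find the edge on which the extension of a topmost vertex $v$ ends, shoot upward from $(x(v)+\delta,y(v))$ at the other paths of $F$. Apply Lemma~\ref{lem:cut}(ii), which gives $O(1)$ cells. Do this for all choices of $a$ and $\{c,d\}$ in parallel.

\item For each $a$, cut the sides of $a$ at the endpoints of the boundary intervals of all cells computed for $a$. This gives $O(b^2)$ intervals for $a$, and $O(b^3)$ in total.

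For an interval $I$ on $a$, define a tournament $T_I$ on the children other than $a$. For a pair $\{c,d\}$, the interval $I$ lies on the boundary of a single cell from Step~2. That cell has at most two non-vertical boundary intervals, and one of them is on $a$. So it cannot touch both $c$ and $d$. If it touches one of them, that child \emph{beats} the other. Otherwise the child with the smaller index wins. By construction:
\begin{quote}
If the vertical ray that leaves $a$ at a generic point of $I$ meets $c$ before it meets $a$ or $d$, then $c$ beats $d$ in $T_I$.
\end{quote}

Given any set $S$ of children and an interval $I$ on $a$, where $a$ is the frame or belongs to $S$, put
\[
L_I(S)=\{\,c\notin S:\ c\text{ beats every member of }S\setminus\{a\}\text{ in }T_I\,\}.
\]
These sets satisfy ($\ast$). Indeed, suppose that a ray meets a child $c$ before its first hit $u\in I$ on $S$ or the frame. Going backward from $u$, we meet $c$ before we meet the frame or any member of $S$. So $c\in L_I(S)$.

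\item It remains to choose $S$ so that every $L_I(S)$ fits in an array of $s$ entries. Number the children $0,\ldots,b-1$, and find a prime $p\in[b,2b]$ by brute force. A \emph{candidate} is the set of children whose numbers lie in a union of 33 progressions of the form
\[
\{\,(\alpha t+\beta)\bmod p:\ 0\le t<s\,\},\qquad 1\le\alpha<p,\quad 0\le\beta<p.
\]
For each of the at most $p^{66}$ candidates $S$, compute all the sets $L_I(S)$ as bit vectors.

\item Accept a candidate $S$ if for each of its sets $L_I(S)$ there is a modulus $\mu_I\le s$ under which the members of the set are distinct. Select the first accepted candidate and the smallest moduli. Store each $c\in L_I(S)$ in entry $c\bmod\mu_I$ of $L_I$.
\end{enumerate}

We show that some candidate is accepted, using two-point sampling~\cite{CG89} and compaction by hashing (cf.~\cite{Rag93}). Let $K=b^{1/4}$. Call a child \emph{strong} in $T_I$ if fewer than $K$ children beat it. If $t\ge1$ children are strong, then $\binom t2<tK$, so $t<2K+1$. For every other child of $T_I$, consider the set of children that beat it. Over all $I$, this gives $O(b^4)$ sets of size at least $K$. If $S$ meets all of them, then every $L_I(S)$ contains only strong children.

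Let $N$ be one of these sets, and choose $\alpha,\beta$ uniformly at random. A given residue lies in the progression with probability $s/p$. Two given distinct residues both do with probability $\frac{s(s-1)}{p(p-1)}\le(s/p)^2$. So the number of members of $N$ in the progression has mean at least $Ks/p$ and variance at most its mean. By Chebyshev's inequality, the progression misses $N$ with probability at most $p/(Ks)\le2b^{-1/8}$. The probability that 33 independent progressions together miss one of our sets is thus at most
\[
O(b^4)\cdot 2^{33}\,b^{-33/8}<1.
\]
Hence some candidate has $|L_I(S)|=O(b^{1/4})$ for every $I$.

For such a set, the product of all pairwise differences is at most $b^{O(\sqrt b)}$, and so it has $O(\sqrt b\log b)$ prime divisors. There are $\Omega(b^{7/8}/\log b)$ primes up to $s$, so one of them is a valid modulus $\mu_I$. The candidate is therefore accepted.

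Steps 1--2 make $O(b^3)$ calls to Lemmas \ref{lem:shoot} and~\ref{lem:cut}, with $k=O(b)$, in $O(1)$ batches. All other steps take constant time with $b^{O(1)}$ processors. Since $b\le2\lambda^\eps$, the lemma follows.
\end{proof}

\section{Computing the trapezoidal decomposition and a triangulation}\label{sec:main}

\begin{theorem}\label{thm:td}
For a simple polygon $P$ with $n$ vertices, we can compute $\TD(P)$ deterministically in $O(\log\log n)$ time and $O(n)$ work on a common CRCW PRAM.
\end{theorem}
\begin{proof}
Assume $n>m_0\ge2^{2/\eps}$. Let $m_i$ be the largest power of two that is at most $m_{i-1}^{1+\eps}$, and let $\ell$ be the first index with $m_\ell\ge n$. Since $\log m_i\ge(1+\eps/2)\log m_{i-1}$, we have $\ell=O(\log\log n)$.

\begin{enumerate}
\item[0.] Compute the frame and the numbers $m_i$, and clear the $O(n)$ memory locations that will hold tables, cells, and trapezoids.

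\item For $i=1,\ldots,\ell$, build the tables of all blocks with sizes in $(m_{i-1},m_i]$ in parallel, by Lemma~\ref{lem:build}. Their children have size at most $m_i^{1-\eps}\le m_{i-1}$, so the required tables exist. Group these computations into \emph{tasks}, one for each aligned range of $m_i$ edge indices. A task builds $O(m_i/m_{i-1})=O(m_i^\eps)$ tables.

\item Define the \emph{weight} of a cell as the largest length of its at most two non-vertical arcs. A cell has \emph{level} $i$ if its weight is in $(m_{i-1},m_i]$. We regard the interior of $P$ as a cell of level $\ell$, with one arc from $v_0$ to $v_0$.

For $i=\ell,\ldots,1$, run the following task for every cell of level $i$ in parallel:
\begin{enumerate}
\item Break its arcs at the vertices whose indices are multiples of $m_{i-1}$. This makes it an $(O(m_i^\eps),m_{i-1})$-domain. Apply Lemma~\ref{lem:cut}(ii). All resulting cells have weight at most $m_{i-1}$.

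\item A new cell of weight at most $m_0$ has constant complexity. One processor divides it into trapezoids and stores each trapezoid with its left vertex and with its right vertex. A vertex has at most two trapezoids on each side. If it has two, exactly one has its bottom edge incident to the vertex, and this determines the storage location.

\item For any other new cell, find its level $i'<i$ by brute force. The cell has a whole edge $e_j$ with $j$ divisible by $m_{i'-1}$. Store the cell in entry $j/m_{i'-1}$ of an array for level $i'$, for one such $j$.
\end{enumerate}
Cells of the same level are disjoint subsets of the interior of $P$, so they share no whole edge and never compete for an entry. To start the tasks of level $i$, we give a fixed team of processors to each of the $O(n/m_{i-1})$ entries of its array.
\end{enumerate}

Every cut in Step~2 is along an extension inside $P$, so the trapezoids produced are exactly those of $\TD(P)$.

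In both Step~1 and Step~2, stage $i$ consists of $O(n/m_{i-1})$ tasks. Each runs in $O(1)$ time with $O(m_i^{0.9+O(\eps)})$ processors. The constant in the exponent is absolute, so we can fix $\eps$ to make this $O(m_{i-1}^{0.95})$. The total time is $O(\log\log n)$, and the total work and space are
\[
O\Bigl(n+\sum_{i=1}^{\ell}\frac{n}{m_{i-1}^{0.05}}\Bigr)=O(n).\qedhere
\]
\end{proof}

To pass to a triangulation, we use the \emph{all nearest smaller values} (ANSV) problem: for every entry of an array, find the nearest entries to its left and to its right that have smaller keys. Berkman, Schieber, and Vishkin~\cite{BSV93} solve it for $N$ keys from a totally ordered set in $O(\log\log N)$ time and $O(N)$ work on a common CRCW PRAM. They also apply it to a monotone polygon that is stored contiguously. Our monotone pieces are instead scattered through the input.

\begin{theorem}\label{thm:tri}
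We can triangulate a simple polygon with $n$ vertices deterministically in $O(\log\log n)$ time and $O(n)$ work on a common CRCW PRAM.
\end{theorem}
\begin{proof}
Compute $\TD(P)$. As in~\cite{CI84,FM84}, split each trapezoid by the segment that joins its left and right vertices. The parts adjacent to an edge $e$ form a possibly empty \emph{mountain}, bounded by $e$ and by an $x$-monotone chain between the endpoints of $e$. The mountains tile $P$. The inner vertices of the chain of $e$ are the vertices $v$ that have an extension inside $P$ ending on $e$. Call such a pair $(v,e)$ an \emph{item} of \emph{class} $e$. An item finds its two chain neighbors in the trapezoids stored with $v$.

The \emph{height} of an item is its vertical distance to $e$, with ties broken by $x$-coordinate. The endpoints of $e$ are lower than all items. Let $\prv(w)$ and $\nxt(w)$ be the nearest lower vertices before and after $w$ on the chain. Then the triangles $(\prv(w),w,\nxt(w))$ triangulate the mountain. Indeed, remove the items from highest to lowest. When $w$ is removed, its neighbors are $\prv(w)$ and $\nxt(w)$. Neither is farther from $e$ than $w$, and at least one is strictly closer, so the triangle is a nondegenerate ear. It remains to compute $\prv$ and $\nxt$.

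\begin{enumerate}
\item Put the items in an array with two positions for each vertex, in the order $v_0,\ldots,v_{n-1}$. Order two items of the same vertex as their extensions are crossed by a closed curve that runs just inside $\partial P$.

Inside this curve the extensions are disjoint segments, and those of class $e$ end consecutively along $e$. This has two consequences. First, if an item of class $e'\ne e$ lies between two items of class $e$, then all items of class $e'$ lie between those two. Second, the chain of $e=e_j$ is
\[
v_{j+1},\ W,\ U,\ v_j,
\]
where $U$ and $W$ list the items of class $e$ at vertices before and after $e$, respectively, in array order.

The first and last items of $U$ and $W$ recognize themselves by inspecting their chain neighbors, and they record their positions with $e$. In particular, every item of class $e$ can read the first position $f(e)$ of its class.

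\item Run ANSV with the lexicographic keys $(f(e),\text{height})$, giving key $+\infty$ to empty positions. Any item of another class that lies between two items of class $e$ has a larger value of $f$. Hence every item learns the nearest lower item \emph{of its own class} on each side in the array, or learns that there is none.

For $w\in W$, the vertex $\prv(w)$ is the left answer if that answer is in $W$, and is $v_{j+1}$ otherwise. The vertex $\nxt(w)$ is the right answer if there is one. The rules for $U$ are symmetric. What is missing is $\nxt$ on the set $W'$ of suffix minima of $W$, and $\prv$ on the set $U'$ of prefix minima of $U$.

\item Run ANSV again with the order of heights reversed, treating all items outside the sets $U'$ and $W'$ as empty. Heights decrease along $U'$ and increase along $W'$. So each $w\in W'$ learns the last item $u\in U'$ that is higher than $w$, if there is one, and in that case $\nxt(w)=\nxt(u)$. Otherwise $\nxt(w)$ is the first item of $U$, or $v_j$ if $U$ is empty. The values of $\prv$ on $U'$ are found symmetrically.
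\end{enumerate}

Apart from Theorem~\ref{thm:td} and the two ANSV calls, this takes $O(1)$ time and $O(n)$ work.
\end{proof}

\section{When concurrent access is not allowed}\label{sec:erew}

We use three known deterministic results for the EREW PRAM.
\begin{itemize}
\item One step of a $p$-processor CRCW PRAM can be simulated in $O(\log p)$ time with $p$ processors, by sorting the memory requests~\cite{Cole88,JaJa92}.
\item Prefix sums and list ranking on $N$ items take $O(\log N)$ time and $O(N)$ work~\cite{AM91,JaJa92}.
\item A monotone polygon with $N$ vertices can be triangulated in $O(\log N)$ time with $O(N/\log N)$ processors~\cite{Chen95}.
\end{itemize}

\begin{theorem}
For a simple polygon $P$ with $n$ vertices, we can compute $\TD(P)$ and a triangulation of $P$ deterministically in $O(\log n)$ time with $O(n/\log n)$ processors on an EREW PRAM.
\end{theorem}
\begin{proof}
We arrange that distinct tasks in one stage of Theorem~\ref{thm:td} access disjoint memory, and we simulate each task separately.

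\begin{enumerate}
\item Compute the frame. Give every edge its own copy of its endpoints and of the frame. For all stages at once, give every processor team of stage $i$ its own copy of the $O(\log m_i)$ parameters and array addresses that it needs. This takes $O(\log n)$ time and $O(n)$ work. From now on, the record of a cell includes copies of the $O(1)$ edges and vertices that define its leftover segments and vertical sides.

\item Run the stages in order. A bottom-up task accesses only edges and tables within its own range. A top-down task reads only its own record, the whole edges of its cell, and the tables of blocks made of those edges. Distinct cells of one level share no whole edge, and they write their output to distinct locations. So all conflicts occur within tasks.

A task of stage $i$ has $O(m_{i-1}^{0.95})$ processors and $O(1)$ steps, so it can be simulated in $O(\log m_{i-1})$ time. The total time and work are
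\[
O\Bigl(\sum_{i=1}^{\ell}\log m_{i-1}\Bigr)=O(\log n)
\qquad\text{and}\qquad
O\Bigl(\sum_{i=1}^{\ell}\frac{n\log m_{i-1}}{m_{i-1}^{0.05}}\Bigr)=O(n).
\]
The teams are fixed in advance, so $O(n/\log n)$ processors can share this work within $O(\log n)$ time. We now have $\TD(P)$.

\item The trapezoids link the items of each mountain into a list. Use list ranking and prefix sums to store each mountain contiguously. Triangulate the mountains with at most $\log n$ vertices sequentially in linear time, in groups of total size $O(\log n)$. Give each remaining mountain, with $N$ vertices, $\lceil N/\log n\rceil$ processors and apply the algorithm for monotone polygons. The mountains have $O(n)$ vertices in total, so this takes $O(\log n)$ time with $O(n/\log n)$ processors.\qedhere
\end{enumerate}
\end{proof}

Our algorithms assume that the input polygon is simple. We leave open whether simplicity can also be tested in $O(\log\log n)$ time with linear work.

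{\small
\begin{thebibliography}{99}

\bibitem{ACGOY88} A. Aggarwal, B. Chazelle, L. Guibas, C. \'O'D\'unlaing, and C. Yap. Parallel computational geometry. \emph{Algorithmica}, 3, 1988.

\bibitem{AGR01} N. M. Amato, M. T. Goodrich, and E. A. Ramos. A randomized algorithm for triangulating a simple polygon in linear time. \emph{Discrete Comput. Geom.}, 26, 2001.

\bibitem{AM91} R. J. Anderson and G. L. Miller. Deterministic parallel list ranking. \emph{Algorithmica}, 6, 1991.

\bibitem{ACG89} M. J. Atallah, R. Cole, and M. T. Goodrich. Cascading divide-and-conquer: A technique for designing parallel algorithms. \emph{SIAM J. Comput.}, 18, 1989.

\bibitem{BSV93} O. Berkman, B. Schieber, and U. Vishkin. Optimal doubly logarithmic parallel algorithms based on finding all nearest smaller values. \emph{J. Algorithms}, 14, 1993.

\bibitem{Chan26} T. M. Chan. Triangulating a polygon with holes in optimal (deterministic) time. arXiv:2603.21617, 2026.

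\bibitem{Cha91} B. Chazelle. Triangulating a simple polygon in linear time. \emph{Discrete Comput. Geom.}, 6, 1991.

\bibitem{CI84} B. Chazelle and J. Incerpi. Triangulation and shape-complexity. \emph{ACM Trans. Graph.}, 3, 1984.

\bibitem{Chen95} D. Z. Chen. Efficient geometric algorithms on the EREW PRAM. \emph{IEEE Trans. Parallel Distrib. Syst.}, 6, 1995.

\bibitem{CG89} B. Chor and O. Goldreich. On the power of two-point based sampling. \emph{J. Complexity}, 5, 1989.

\bibitem{CCT92} K. L. Clarkson, R. Cole, and R. E. Tarjan. Randomized parallel algorithms for trapezoidal diagrams. \emph{Internat. J. Comput. Geom. Appl.}, 2, 1992.

\bibitem{Cole88} R. Cole. Parallel merge sort. \emph{SIAM J. Comput.}, 17, 1988.

\bibitem{CDR86} S. Cook, C. Dwork, and R. Reischuk. Upper and lower time bounds for parallel random access machines without simultaneous writes. \emph{SIAM J. Comput.}, 15, 1986.

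\bibitem{DI26} J. Dallant and J. Iacono. Simple linear-time polygon triangulation. arXiv:2612.04591, 2026.

\bibitem{FM84} A. Fournier and D. Y. Montuno. Triangulating simple polygons and equivalent problems. \emph{ACM Trans. Graph.}, 3, 1984.

\bibitem{Goo89} M. T. Goodrich. Triangulating a polygon in parallel. \emph{J. Algorithms}, 10, 1989.

\bibitem{Goo95} M. T. Goodrich. Planar separators and parallel polygon triangulation. \emph{J. Comput. Syst. Sci.}, 51, 1995. Preliminary version in STOC 1992.

\bibitem{HW87} D. Haussler and E. Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2, 1987.

\bibitem{Her95} J. Hershberger. Optimal parallel algorithms for triangulated simple polygons. \emph{Internat. J. Comput. Geom. Appl.}, 5, 1995.

\bibitem{JaJa92} J. J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.

\bibitem{Rag93} P. Ragde. The parallel simplicity of compaction and chaining. \emph{J. Algorithms}, 14, 1993.

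\bibitem{Yap88} C.-K. Yap. Parallel triangulation of a polygon in two calls to the trapezoidal map. \emph{Algorithmica}, 3, 1988.

\end{thebibliography}
}

\end{document}
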